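\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{ppp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\ord}{\operatorname{ord}}

\title{Birational rigidity of threefolds\\ with a pencil of cubic surfaces\\ and arbitrary degenerate fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V\to\PP^1$ be a fibration into cubic surfaces whose generic fiber is smooth of Picard rank one. For smooth $V$ we prove that this is the only Mori fibration in the birational class of $V$ if $K_V^3>0$, or if the $K^2$-condition holds. Nothing is assumed about the degenerate fibers, and the bound is sharp. For a model of minimal discriminant, with any singularities, the same holds if $K_V^3\ge6$. It can fail if $K_V^3=2$.
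\end{abstract}

\section*{Introduction}

Iskovskikh [7] conjectured that a sufficiently twisted pencil of cubic surfaces is birationally rigid. Pukhlikov [14] proved this under three assumptions. The total space $V$ is smooth. It satisfies the $K^2$-condition. Every singular fiber has a single ordinary double point, lying on exactly six lines. He expected the third assumption to be superfluous, but it remains in the later accounts known to us, for instance [3, Theorem 22] and [1]. Brown, Corti and Zucconi [3] observed that infinitely many families violate the $K^2$-condition. For degrees 1 and 2 more precise results are due to Grinenko, see [6].

We remove the third assumption. We also show that the second one is not needed when $K_V^3>0$, which is the best possible inequality of this kind. Finally, for $K_V^3\ge6$ we replace smoothness by minimality of the discriminant, which can always be achieved by a fiber-wise modification. For singular models this falls short of an optimal bound by at most one step: the value $K_V^3=4$ is left undecided.

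We do not exclude maximal singularities one by one. Instead we pass to a model $X$ on which they have disappeared, and compare the numerical invariants of $X$ and $V$. The passage to $X$ and the inverse flip on it are familiar from the Sarkisov program [5]. The comparison uses Koll\'ar's weights [10], Corti's operation of removing a plane from a fiber [4], and mean values of valuations as in K-stability [2].

Section 1 describes the varieties. Section 2 contains the theorem, the examples and the construction of $X$. In Section 3 we bound the negative curves on $X$. Sections 4 and 5 compare $X$ with $V$ over a point of the base, and Section 6 finishes the proof. The ground field is $\mathbf C$. For the minimal model program and inversion of adjunction we refer to [11].

\section{Models of a cubic surface}

Let $S$ be a smooth cubic surface over $\KK=\mathbf C(\PP^1)$ with $\operatorname{Pic}S=\ZZ K_S$. A {\it model} of $S$ is a flat family of cubics $\pi:V\to\PP^1$, $V\subset\PP(E)$, with generic fiber $S$. Write $F$ for the class of a fiber and $H_V=-K_V$. Normalize $E=\bigoplus_{i=0}^3\OO(e_i)$ so that $\OO_V(1)=\OO_V(H_V)$. The coordinate $x_i$ is then a section of $H_V-e_iF$, and the coefficient of $x_ix_jx_l$ in the equation $f$ of $V$ has degree $e_i+e_j+e_l+2-\deg E$. Hence
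$$H_V^3=2\deg E+2 .$$
The discriminant of a cubic surface is an invariant of degree 32 and weight 24, so the discriminant of $V$ has degree $72+4K_V^3$. We call $V$ {\it minimal} if this degree is the least possible for $S$. These are Koll\'ar's semistable models [10]. Every $S$ has one.

\subsection*{Twisted models}

Fix $o\in\PP^1$, with local ring $\OO_o$, parameter $t$ and fiber $F_o$. Let $b\in\{1,2,3\}$, $\tau^b=t$ and $\beta=1-1/b$. Take a basis $x_i$ of $E$ over $\OO_o$ and weights $w_i\in\frac1b\ZZ$, and put $|w|=\sum w_i$. Give $t$ the weight 1, and let $\mu=\mu(w)$ be the least weight of a monomial of $f$.

Substituting $x_i=t^{w_i}y_i$ and dividing by $t^\mu$, we get a cubic $W=\{f_w=0\}$ over $\OO_o[\tau]$, with central fiber $W_0$. The Galois group acts on it. We call $W$ a {\it twisted model}. By the theory of elementary divisors, every Galois invariant lattice of linear forms arises in this way. Put
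$$\xi(W)=3|w|-4\mu+3\beta .$$
Since $8(3|w|-4\mu)$ is the change in the $t$-adic order of the discriminant, $\xi$ depends only on $W$. For the same reason, $V$ is minimal if and only if $\xi(W)\ge0$ whenever $b=1$. The weights $(0,0,0,1)$ show that the fibers of a minimal model are integral.

\begin{lem}
If $V$ is minimal, then $\xi(W)\ge0$ for every twisted model.
\end{lem}

{\bf Proof.} Shift all the weights by a constant so that $\mu=|w|+\beta$. Then $\xi=-|w|-\beta$. It suffices to find $n\in\ZZ^4$ with $\mu(n)\ge|n|\ge|w|+\beta$, because minimality then gives $|n|\le0$.

Put $\varphi=b(n-w)$. The $n$-weight of a monomial $t^rx_ix_jx_l$ of $f$ is an integer, and is at least $|n|+(b-1+\varphi_i+\varphi_j+\varphi_l-|\varphi|)/b$. So $n$ is suitable if
$$|\varphi|\ge b-1,\qquad |\varphi|-3\min\varphi_i\le2b-2 .$$
Start with $n=\lceil w\rceil$, numbered so that $0\le\varphi_0\le\dots\le\varphi_3\le b-1$. If $|\varphi|<b-1$, it is enough to add $b$ to $\varphi_0$. Otherwise we try three choices: keep $\varphi$, add $b$ to $\varphi_0$, or subtract $b$ from $\varphi_3$. If all three fail, then
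$$|\varphi|-3\varphi_0\ge2b-1,\qquad|\varphi|-3\varphi_1\ge b-1,\qquad|\varphi|-3\varphi_3\ge-1 .$$
The sum reads $3\varphi_2\ge3b-3$. Thus $\varphi_2=\varphi_3$ and all three inequalities are equalities. The only obstruction to the third choice is now the term $y_3^3$ in the equation of $W_0$. We remove it by a constant unimodular change of $y_2,y_3$. As $w_2-w_3\in\ZZ$, this is a unimodular change of $x_2,x_3$ over $\KK$, which preserves the discriminant. Q.E.D.

\medskip
From now on the weights are normalized by $0=w_0\le w_1\le w_2\le w_3$.

\begin{lem}
Let $V$ be smooth, and put $\kappa=5\mu-3|w|$.

(i) $\mu\le3w_2$ and $\mu\le\max(2w_1+w_2,\,3w_1+1)$. If $\mu>w_3$, then $\mu\le1$ and $w_1>0$.

(ii) $\kappa\le b-1$.

(iii) $\xi(W)\ge2$, with two exceptions. The first is $w=0$, $b\le2$. In the second, $b=3$, $w=(0,\frac13,\frac13,\frac13)$, the fiber $F_o$ is a cone with vertex $(1:0:0:0)$, and $W$ is smooth.
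\end{lem}

{\bf Proof.} (i) A singular curve of $F_o$ would meet $\{\partial f/\partial t=0\}$, so $F_o$ is normal. In particular $f$ has a monomial in $x_0,x_1,x_2$ alone, which gives the first inequality. Next, $f$ has a monomial $c$, $tc$ or $x_2q$, with $c$ cubic and $q$ quadratic in $x_0,x_1$. Otherwise $V$ would be singular at a zero of $\partial f/\partial x_3$ on the line $t=x_2=x_3=0$. This gives the second inequality. If $\mu>w_3$, then $F_o$ is singular at $(1:0:0:0)$, so $tx_0^3$ occurs in $f$. If in addition $w_1=0$, then $F_o$ is singular along the whole line, which is impossible.

(ii) Let $\mu\le w_3$. Then $\kappa\le2\mu-3w_1-3w_2$. This is at most 0 if $\mu\le2w_1+w_2$. Otherwise it is at most 1, with equality only if $3w_2=3w_1+1$, which is impossible for $b=1$. If $\mu>w_3$, then $b\ge2$ and $\kappa\le5-9/b$.

(iii) Let $b=1$ and $w\ne0$. By (ii), $|w|>\mu$ and $2\xi=3(|w|-\mu)-\kappa\ge3$, so $\xi\ge2$.

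Let $b\ge2$. We need $3|w|-4\mu$ to be positive for $b=2$ and non-negative for $b=3$. If $\mu\le w_3$, it is non-negative by (i), and it vanishes only if $w_1=0$ and $w_3=3w_2=\mu\le1$. For $b=2$ this means $w=0$. If $\mu>w_3$, then $|w|\ge3/b$ and $\mu\le1$, so the required inequality fails only for $b=3$, $|w|=\mu=1$. Then $F_o$ is the cone over a smooth plane cubic $\{c=0\}$, and $W_0=\{y_0^3+c=0\}$. Q.E.D.

\begin{ppp}
A smooth model is minimal. So is any model with integral fibers whose singularities are isolated points of type $cA_1$ or $cA_2$.
\end{ppp}

{\bf Proof.} Let $b=1$. We have $w_2\ge\mu/3$, so $4\mu\le3|w|$ if $\mu\le w_1+w_3$. Otherwise $V$ is singular at $(1:0:0:0)$, and $w_1\ge1$ because the singularity is isolated. The quadratic part of $f$ at this point involves only $x_2,x_3$. So the point is of type $cA_2$, and $f$ has a cubic monomial in $t,x_1$. Hence $\mu\le3w_1$. Also $\mu\le w_2+w_3$, since the quadratic part has rank 2. Again $4\mu\le3|w|$. Q.E.D.

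\subsection*{The $K^2$-condition}

This condition [14] requires that no class $NK_V^2-\ell$, $N\in\ZZ$, be effective, where $\ell$ is the numerical class of a line in a fiber.

\begin{ppp}
If a smooth model satisfies the $K^2$-condition, then either $K_V^3>0$, or $K_V^3=0$ and $H_V$ is nef.
\end{ppp}

{\bf Proof.} Let $F$ and $H_V-\lambda F$ span the nef cone. The class $K_V^2$ is not interior to the cone of curves, so $H_V^3\le3\lambda$. Nefness gives $H_V^3\ge9\lambda$. Therefore $H_V^3\le0$, and equality forces $\lambda=0$. Q.E.D.

\section{The main theorem.\protect\\ Passage to a canonical pair}

{\bf Theorem.} {\it Let $\pi:V\to\PP^1$ be a model of $S$. Assume that one of the following holds:

(a) $V$ is smooth and $K_V^3>0$;

(b) $V$ is smooth and satisfies the $K^2$-condition;

(c) $V$ is minimal and $K_V^3\ge6$.

\noindent Let $\chi:V\dashrightarrow V'$ be a birational map onto a Mori fiber space $\pi':V'\to T$. Then $\pi'\circ\chi=\psi\circ\pi$ for an isomorphism $\psi:\PP^1\to T$, and the generic fiber of $\pi'$ is isomorphic to $S$.}

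\medskip\noindent
{\bf Corollary.} {\it In each of these cases $|F|$ is the only pencil on $V$ whose general member is an irreducible surface of negative Kodaira dimension. The variety $V$ is not rational and is not birational to a conic bundle.}

\medskip
The corollary follows by running the minimal model program over the base of the fibration in question. Part (c) covers every $S$ whose minimal discriminant has degree at least 96.

\subsection*{Examples}

Below $p_d,q_d,r_d$ are general forms of degree $d$ in the coordinates $u_0,u_1$ of the base. In each example some fiber is a cone over a smooth cubic. The monodromy around it is the deck transformation of a cyclic triple plane, so $\operatorname{Pic}S=\ZZ K_S$. Examples 2 and 3 only show the limits of the theorem, and we claim no novelty for them; compare the links constructed in [3].

\medskip
{\bf 1.} Take $(e_i)=(-2,-1,0,1)$ and $f=x_0^2x_2+u_0x_1^3+p_4x_2^3+r_7x_3^3$. This model is smooth with $K_V^3=2$, so (a) applies. Eight of its fibers are cones. It also violates the $K^2$-condition, since $H_V$ has degree $-2$ on the section $x_1=x_2=x_3=0$.

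\medskip
{\bf 2.} Take $(e_i)=(-2,-1,1,1)$ and $f=x_0^2x_2+x_1^3+p_6x_2^3+q_6x_3^3$. This model is smooth with $K_V^3=0$. The surfaces $x_3=\lambda x_2$ are rational elliptic surfaces and form a second pencil. So (a) is sharp.

\medskip
{\bf 3.} Take $(e_i)=(-2,-1,0,1)$ and
$$f=u_0(x_0^2x_3+x_1^3)+p_4x_2^3+q_4x_0x_3^2+r_7x_3^3 .$$
Here $K_V^3=2$. The fibers are integral and the only singular point is of type $cA_2$, so $V$ is minimal. Write $f=u_0A+u_1^4B$ with $B$ independent of $u_0$. The sections $B/u_0=-A/u_1^4$ and $x_2^2x_3$ span a mobile pencil $\MM\subset|3H_V-F|$.

On $S$ its multiplicities are at most 3: use the first section at $(1:0:0:0)$ and the second elsewhere. Take $\theta$ slightly larger than $1/3$. On a resolution of $\MM$, the class $K+\theta\MM$ is effective on the generic fiber but is not pseudo-effective. Its minimal model program therefore ends with a Mori fibration which is not birational to $\pi$. So (c) fails for $K_V^3=2$.

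\subsection*{The canonical pair}

We use the Segre--Manin theorem in the following form [12, 8]. A mobile system on $S$ can be transformed by a birational automorphism into a subsystem of some $|-nK_S|$ with all multiplicities at most $n$. A two-dimensional Mori fiber space over $\KK$ which is birational to $S$ is isomorphic to $S$.

\begin{ppp}
Suppose that the conclusion of the Theorem fails. Then there is a Mori fiber space $X\to\PP^1$ with generic fiber $S$, and a mobile boundary $M=\frac1n\MM$ on it, such that $(X,M)$ is canonical and
$$M\sim_\QQ-K_X-\varepsilon F,\qquad\varepsilon>0 .$$
\end{ppp}

{\bf Proof.} Take a very ample system $\MM=|-mK_{V'}+A|$, where $A$ is the pull-back of an ample divisor on $T$. Compose $\chi$ with a birational automorphism of $S$ so that $\MM_S\subset|-nK_S|$ has multiplicities at most $n$. We may assume that $m,n\ge2$.

On a resolution of $\MM$ run the $(K+\frac1n\MM)$-program over $\PP^1$. At the end this class is relatively nef and is trivial on the generic fiber. By Zariski's lemma it equals $\lambda F$ for some $\lambda\in\QQ$. Now run the $K$-program over $\PP^1$. Its steps are crepant for the pair. So we reach a Mori fiber space $X\to\PP^1$ with generic fiber $S$, with $(X,M)$ canonical and $K_X+M\sim_\QQ\lambda F$.

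Suppose that $\lambda\ge0$. The section ring of $K+\theta\MM$ is the same on all models where the pair is canonical. Taking $\theta=\min(1/m,1/n)$, we see that $m=n$ and that $\lambda F$ and $A$ have the same Iitaka fibration. If $\lambda>0$, this gives the conclusion of the Theorem. If $\lambda=0$, then $T$ is a point and the two pairs are crepant birational. The pair on $V'$ is terminal, so every prime divisor of $X$ appears on $V'$. This contradicts $\rho(X)=2>\rho(V')$. Q.E.D.

\medskip
In the rest of the paper $V$ is minimal, $(X,M)$ is as in Proposition 2.1, and $H=-K_X$.

\section{Negative curves}

Let $h\ge0$ be the least number such that $H+hF$ is nef. A non-zero linear form $x$ on $S$ defines a prime divisor $D_x\sim_\QQ H-e(x)F$ on $X$. Intersect $H+hF$ with the effective cycles $M^2$, $M\cdot D_x$ and $D_x\cdot D_{x'}$, where $x,x'$ are not proportional. We get
\begin{equation}\label{nef}
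H^3+3h>3\max(0,e(x)),\qquad H^3+3h\ge3e(x)+3e(x') .
\end{equation}

\begin{ppp}
Assume that $h>1$. Let $x_0,\dots,x_3$ be a basis of linear forms, with $e_i=e(x_i)$ in non-decreasing order. Then there is a section $C$ with $H\cdot C=-h$, and
$$h\le3,\qquad e_0\le-h,\qquad e_1\le1-h .$$
If $h=3$, then $e_2<0$.
\end{ppp}

In particular, in all cases
\begin{equation}\label{nine}
H^3>-3h\ge-9 .
\end{equation}

{\bf Proof.} {\it The flip.} Both $K_X+M$ and $M$ are negative on the extremal ray orthogonal to $H+hF$. So the ray is small, and there is a $(K_X+M)$-flip $X\dashrightarrow X^-$. Discrepancies of the pair strictly increase over the flipped locus. Hence $X^-$ is terminal, and so it is smooth at the generic point of every curve.

Let $C$ be a curve in the ray and $c=F\cdot C$. The normalized graph of the flip contains a prime divisor $G$ over $C$. It maps finitely onto $C\times C^-$ for a curve $C^-\subset X^-$. Put $a=a(G,X^-)\ge1$ and $k=a(G,X)-a$; these are integers. As $H+hF$ is pulled back from the contraction of the ray, every effective $D\sim_\QQ H-eF$ satisfies
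\begin{equation}\label{ord}
\ord_GD=\ord_GD^-+k(1+e/h)\ge k(1+e/h).
\end{equation}
In particular $\ord_GM>k$. In the same way $\ord_GF^-=k/h$ for a general fiber $F$.

Realize $G$ by a tower of blow ups of curves over $C^-$. A general fiber of the last blow up dominates $C$, so the transform of $F$ meets it in at least $c$ points. Thus the pencil $|F^-|$ has multiplicity at least $c$ along the last centre, and hence along all of them. This gives $\ord_GF^-\ge ca$, that is,
\begin{equation}\label{kh}
k\ge hca>ca .
\end{equation}

{\it The generic fiber.} Over $\overline\KK$ the curve $C$ gives $c$ conjugate points of $S$. Over one of them, realize $G$ by blowing up points $P_1,P_2,\dots$. Let $p_i$ be the order along $G$ of the total transform of the $i$-th exceptional curve, and let $m_i$ be the multiplicity of $M$ at $P_i$. Both sequences are non-increasing, $m_1\le1$, and
$$\sum p_i=k+a,\qquad\sum p_im_i>k,\qquad c\sum m_i^2\le3 .$$
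With $N=\sum p_i^2$, the Cauchy inequality gives $ck^2<3N$.

Let $D$ be effective, of multiplicity at most 1 at $P_1$. By inversion of adjunction, the sum of $D$ and a general smooth curve through $P_1$ is log canonical there. So $p_1+\ord_GD\le k+a+1$. For $D=M$ this gives $p_1\le a$. A general germ transversal to $G$ has an image on $S$ of multiplicity $p_1$ and of order $N$ along $G$. Taking for $D$ this image divided by $p_1$, we get $N\le p_1(k+a+1-p_1)$. Since $p_1\le a<k$,
$$ck^2<3N\le3a(k+1).$$
If $c\ge2$, then $2a\le k-1$ by (\ref{kh}), and the last inequality fails. It also fails if $3a\le k-1$. Hence $c=1$ and $h\le k/a\le3$.

Some linear form has order 0 along $G$, and some element of $\langle x_1,x_2,x_3\rangle$ has order at most $p_1\le a\le k/h$. So (\ref{ord}) gives $e_0\le-h$ and $e_1\le1-h$.

Finally, suppose that $h=3$ and $e_2\ge0$. Then $k=3a$, and the pencil $\langle x_2,x_3\rangle$ has order at least $3a\ge3p_1$ along $G$. This pencil has no fixed components and has self-intersection 3. So it has three simple base points, counting infinitely near ones. They must be $P_1,P_2,P_3$, and $p_1=p_2=p_3=a$. As $\sum p_i=4a$, there is a point $P_4$, and some member $D$ of the pencil passes through it. Then
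$$3=M\cdot D\ge m_1+m_2+m_3+m_4\ge\frac1a\sum p_im_i>3 ,$$
a contradiction. Q.E.D.

\section{Change of a fiber I.\protect\\ The general estimate}

Identify the generic fibers of $X$ and $V$. Let $bF'$ be the fiber of $X$ over $o$, with $F'$ prime. By the classification of Mori and Prokhorov [13], a fiber of a terminal Del Pezzo fibration has multiplicity at most 6, and the multiplicities $4,5,6$ do not occur in degree 3. So $b\le3$. Put
$$v=\tfrac1b\ord_{F'},\qquad\alpha=\tfrac1b\,a(F',V).$$
Regard $s\in R_m=H^0(S,-mK_S)$ as a rational section of $\OO_V(m)$. This defines $v(s)$. As a section of $-mK_X$, it has order $b(v(s)-m\alpha)$ along $F'$.

Every lattice in $R_m$ has an {\it orthogonal} basis, on whose linear combinations $v$ is the least value of a term. Let $x_i$ be such a basis of $E$ over $\OO_o$ and let $w_i=v(x_i)$. Let $W$ be the corresponding twisted model and $\xi=\xi(W)$. Let $\bar v$ be the limit, as $m\to\infty$, of the mean of $v/m$ on an orthogonal basis of $(\pi_*\OO_V(m))_o$. Put
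$$\Delta=4\alpha-|w|,\qquad g=9(\alpha-\bar v).$$
The rank of $R_m$ is $3m^2/2+O(m)$. On either model, the direct image of $-mK$ has degree $-K^3m^3/6+O(m^2)$. Replacing the fibers one at a time, we see that the limits exist and that
\begin{equation}\label{gain}
H_V^3-H^3=\sum_og_o .
\end{equation}

\begin{ppp}
There are integers $\tilde a,j\ge0$, a number $\sigma$ with $0\le\sigma\le\max(j/2,j-1)$, and a twisted model $W_*$ with $\xi_*:=\xi(W_*)=\xi-j/b$, such that
$$\alpha=|w|-\mu+\beta+\frac{\tilde a}b,\qquad\Delta=\xi+\beta+\frac{4\tilde a}b,\qquad g\ge2\xi+3\beta+\frac{9\tilde a/2-\sigma}b .$$
One of the following cases takes place.

A) $W_*=W$ and $j=\sigma=0$. This is so if $W_0$ is integral.

B) $W_*$ is singular. Its lattice is obtained from that of $W$ by dividing one or two basis vectors by powers of $\tau$ of total exponent $j$.

C) $b=3$, and the Galois group acts on the linear forms of the central fiber of $W_*$ with three distinct characters.

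\noindent If $\tilde a=0$ and $w\in\ZZ^4$, then $b=1$.
\end{ppp}

The proof occupies the next three subsections.

\subsection*{The centres on the twisted model}

Let $\nu_i$ be the extensions of $\ord_{F'}$ to the function field of $W$. There are at most $b$ of them. They are conjugate and unramified, and $\nu_i(\tau)=1$. Put $\nu=\min\nu_i$. Since $\nu$ is Galois invariant, an orthogonal basis for $v$ stays orthogonal for $\nu$. Hence the centres $\Gamma_i\subset W_0$ of the $\nu_i$ together span $\PP^3$. In particular they are not points.

Let $\tilde a$ be the order along $\nu_i$ of a local generator of $\omega_W$. By the residue formula, a generator of $\omega_V$ is $\tau^{b-1+b(|w|-\mu)}$ times a generator of $\omega_W$. This gives the formulas for $\alpha$ and $\Delta$.

Define $\bar\nu$ in the same way as $\bar v$, using the lattices $H^0(\OO_W(m))$. Comparing determinants in the sequence $0\to\operatorname{Sym}^{m-3}\to\operatorname{Sym}^m\to R_m\to0$ for $V$ and $W$, we get $\bar v=(3|w|-\mu)/9+\bar\nu/b$. Thus
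\begin{equation}\label{exact}
g=2\xi+3\beta+9(\tilde a-\bar\nu)/b .
\end{equation}

Suppose first that the $\Gamma_i$ do not lie in $\operatorname{Sing}W_0$. Let $Z$ be the union of the components of $W_0$ containing them. These components are conjugate, have multiplicity one and span $\PP^3$. So either $Z=W_0$, which will be case A), or $Z=Q$ is a quadric and $W_0=P+Q$ with a plane $P\not\subset Q$, which will be case B).

Suppose now that the $\Gamma_i$ lie in $\operatorname{Sing}W_0$. The positive-dimensional part of the singular locus of a cubic spans $\PP^3$ only for $y_1y_2y_3=0$. So the $\Gamma_i$ are the three double lines of this cubic, $b=3$, and the planes are permuted cyclically. This will be case C). Write $f_w=y_1y_2y_3+\tau^k\Phi$ with $k$ maximal. Then $\Phi$ does not vanish on all three lines. By symmetry, along each of them $W$ has a singularity $A_{k-1}$, of the form $y_1y_2=\tau^k\cdot\mbox{unit}$. Take its minimal resolution, which is crepant. Since $\nu_i(\tau)=1$, the centre of $\nu_i$ lies on exactly one component of the fiber, and this component is exceptional. In particular $k\ge2$. Let $Z$ be the union of these three components, and let $\Gamma_i$ now denote the centres on the resolution.

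In all cases the threefold and its central fiber are smooth at the generic points of the $\Gamma_i$. So $\tilde a\ge0$, with equality exactly when the $\Gamma_i$ are the components of $Z$.

If $w\in\ZZ^4$, then $W$ comes from a model over $\OO_o$ and the group acts trivially on $W_0$. If also $\tilde a=0$, then $F'$ is a reduced component of the fiber of that model. So $b=1$, as claimed.

Let $\nu_Z$ be the minimum of the orders along the components of $Z$, and put $\sigma=9\bar\nu_Z$.

\subsection*{Reduction to the components of $Z$}

By (\ref{exact}), the estimate for $g$ follows from
\begin{equation}\label{half}
\bar\nu\le\bar\nu_Z+\tilde a/2 .
\end{equation}
We may assume that the $\Gamma_i$ are curves. Let $Z_1,\dots,Z_r$ be the components of $Z$. Let $L_m$ be the lattice $\{\nu_Z\ge0\}$ in degree $m$, and let $A^{(l)}_m$ be its restriction to $Z_l$. Then $\bar\nu-\bar\nu_Z$ is the limit of the mean of $\nu/m$ on $L_m$, and $L_m/\tau L_m\subset\bigoplus_l A^{(l)}_m$.

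Some product of linear forms is non-zero on $Z_1$ and vanishes on the other components. Multiplication by this product and its conjugates shows that each graded series $A^{(l)}$ has volume $3/r$. Multiplication by its high powers shows that $A^{(1)}$ generates the function field of $Z_1$.

If $s\in L_m$ is non-zero on $Z_l\supset\Gamma_i$, inversion of adjunction gives
$$\nu(s)\le\nu_i(s)\le\tilde a\,\ord_{\Gamma_i}(s|_{Z_l}).$$
Let $u(x)$ be the volume of the subseries of $A^{(1)}$ vanishing to order at least $xm$ along all $\Gamma_i\subset Z_1$. We obtain
$$\bar\nu-\bar\nu_Z\le\tilde a\cdot\frac r3\int_0^\infty u(x)\,dx .$$

Let $\delta$ be the total degree of the images in $\PP^3$ of the distinct curves $\Gamma_i\subset Z_1$. Since the centres span $\PP^3$, we have $r\delta\ge2$. For each large $l$, some element of $A^{(1)}$ of degree $O(l)$ has order exactly $l$ along these curves. This is clear if $Z_1\subset\PP^3$. In case C) there is only one curve, and the orders of elements of $A^{(1)}$ along it generate $\ZZ$.

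Multiplying by forms in the $y_i$, we see that the $l$-th graded piece of $A^{(1)}_m$ has dimension at least $\delta(m-O(l))$. Hence $u(x)\le3/r-2\delta x+O(x^2)$. By the Brunn--Minkowski inequality for graded series [9], $\sqrt u$ is concave where it is positive. So there $u(x)\le\frac3r(1-r\delta x/3)^2$ and $x\le3/(r\delta)$. Therefore $\frac r3\int u\le1/(r\delta)\le1/2$, which proves (\ref{half}).

\subsection*{Removing the planes}

In case A) we have $\sigma=0$ and take $W_*=W$. In the other two cases, let $s\in H^0(\OO_W(m))$ have $\nu_Z(s)\ge l>0$. Its residue modulo $\tau$ is determined by its restrictions to $P$ in case B), or to the three planes in case C). Suppose that each such restriction vanishes on a fixed curve of degree at least $\iota l$. Then each plane accounts for at most $\binom{m-\lceil\iota l\rceil+2}2$ elements with $\nu_Z\ge l$ in an orthogonal basis. Summing over $l$, we see that {\it each plane contributes at most $1/\iota$ to $\sigma$}.

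\medskip
{\bf Case B).} Write $f_w=y_3q+\tau^k\Phi$ with $k$ maximal. Then $\Phi|_P$ is not divisible by $q|_P$. We may take $\iota=\sum_L(P\cdot Q)_L\deg L$. Here $L$ runs over the components of the conic $P\cap Q$, and $(P\cdot Q)_L$ is Mumford's intersection number in the normal two-dimensional ring $\OO_{W,L}$.

If $\Phi|_L\ne0$, then $\operatorname{div}q=kQ$ near $L$, so $k(P\cdot Q)_L$ is the multiplicity of $L$ in the conic. If this holds for every $L$, then $\sigma\le k/2$.

Otherwise $\Phi$ vanishes on exactly one component $L$, which is a line. We claim that $\sigma\le k$. If the conic contains a second line, that line already contributes $1/k$ to $\iota$. If the conic is $2L$, then $\Phi|_P$ has order one along $L$. So near $L$ we have $\operatorname{div}y_3=kP+D$, where $\tau$ is a parameter on $D$. Then $k(P\cdot Q)_L=2-(D\cdot Q)_L\ge1$, as needed.

Now substitute $y_3=\tau^ky_3'$. The factor $y_3$ is unique modulo $\tau^k$ up to a unit, so the new lattice is invariant. The number $\xi$ drops by $k/b$, and the new central fiber is $y_3'\,q|_P+\Phi|_P=0$. If $\Phi$ vanishes on no $L$, we stop here, with $j=k$. Otherwise this fiber contains the invariant plane given by the equation of $L$. We divide that equation by $\tau$ and get $j=k+1$. After either substitution the threefold is singular at the point of the central fiber where the other three coordinates vanish. In both cases $\sigma\le\max(j/2,j-1)$.

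\medskip
{\bf Case C).} Let $y_1,y_2$ have orders $p,k-p$ along the component of $Z$ over $y_1=y_2=0$. The other two components are obtained by cyclic permutation. These valuations are monomial, so $\iota=1/p+1/(k-p)$ for each plane, and $\sigma\le3p(k-p)/k$.

We may choose $y_1,y_2,y_3$ to be permuted by the Galois group, and $y_0$ to be an eigenvector. Then $f_w$ is invariant. So the coefficient of $y_0^3$ is a function of $\tau^3$, and is divisible by $\tau^{3l}$, where $l=\lceil k/3\rceil$. Since $k+l\ge3l$, dividing $y_1,y_2,y_3$ by $\tau^l$ gives a twisted model $W_*$ with $j=3l$. It has three distinct characters. Finally $\sigma\le j-1$, because $\sigma\le2$ for $k=2,3$ and $\sigma\le3k/4\le k-1$ for $k\ge4$. Q.E.D. for Proposition 4.1.

\medskip
By Lemma 1.1, $\xi_*\ge0$. We shall use the estimate for $g$ in the form
\begin{equation}\label{loc}
g\ge2\xi_*+3\beta+\frac{\min(3j/2,\ j+1)+9\tilde a/2}{b}\ge0 .
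\end{equation}

\section{Change of a fiber II.\protect\\ Smooth total space}

In this section $V$ is smooth and $F'\ne F_o$.

\begin{lem}
The centre of $F'$ on $V$ is a point, so that $w_1>0$. This point is not a triple point of $F_o$. The divisor $F'$ is not the blow up of a singular point of $F_o$.
\end{lem}

{\bf Proof.} Since $X$ is terminal, $\gamma=a(F_o,X)>0$. Let $s$ be a general section of a very ample $-mK_X$ over $\OO_o$. On $V$, the $\QQ$-divisor $D=\frac1m\operatorname{div}s+\gamma F_o$ is effective and does not contain $F_o$. It satisfies $v(D)=\alpha+\gamma>\alpha$. So $D$ has multiplicity greater than 1 along the centre of $F'$.

For reasons of degree, the centre is not a curve of degree at least 3. If it is a line or a conic, cut $F_o$ by a general plane or quadric through it, respectively. The residual curve has no component in $D$, and it meets the centre in a scheme of length equal to its own degree. So the multiplicity is at most 1, a contradiction.

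At a triple point of $F_o$, the lines of the cone show that the multiplicity is at most 1. At a double point, a general plane section shows that it is at most $3/2$, which is less than the discrepancy of the blow up. Q.E.D.

\begin{ppp}
(i) Either $\xi_*\ge2$, or $g\ge7$.

(ii) $g\ge\min(9,3\alpha)$.
\end{ppp}

{\bf Proof.} (i) Let $\xi_*<2$, so that $W_*$ is one of the exceptions of Lemma 1.2. Case A) contradicts Lemma 5.1. Case C) is impossible, since the exception with $b=3$ has only two characters. So we are in case B). As $W_*$ is singular, $b=2$ and $W_*$ is the base change of $V$.

Comparing the two lattices gives $w_2=w_3$ and $j=4w_3-2w_1$. The equality $\xi=\frac32+\frac j2$ then reads $\mu=w_1+w_3$. Since $w_1>0$, Lemma 1.2(i) forces $w=(0,\frac12,\frac12,\frac12)$, $\mu=1$ and $j=1$. So the centre is a singular point of $F_o$, and $a(F',V)=2+\tilde a$. By Lemma 5.1, $\tilde a\ge1$. Now (\ref{loc}) gives $g\ge15/2$.

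(ii) Since $2\xi=3(|w|-\mu)-\kappa+6\beta$, Proposition 4.1 gives
$$g\ge3\alpha+6\beta-\kappa-\sigma/b .$$
Suppose that $g<\min(9,3\alpha)$. By Lemma 1.2(ii), $\sigma>(6-b)(b-1)$. This excludes the case $b=2$, $j=1$ found above, so $\xi_*\ge2$. If $b=2$ then $j\ge6$, and if $b=3$ then $j\ge8$. In both cases (\ref{loc}) gives $g\ge9$.

Hence $b=1$, $\sigma>0$ and $j\ge1$, and (\ref{loc}) gives $\tilde a=0$. Now $\alpha\le2\xi/3$, $1\le j\le\xi-2$ and $g\ge2\xi-\max(j/2,j-1)$. This leaves only $(\xi,\alpha)=(3,2)$ or $(5,3)$, that is, $(|w|,\mu)=(5,3)$ or $(7,4)$. By Lemma 1.2(i), $w=(0,1,1,3)$ or $(0,1,2,4)$.

As $V$ is smooth at $(1:0:0:0)$, the equation of $W_0$ is $y_0^2y_3+p(y_0,y_1,y_2)$. The monomials found in the proof of Lemma 1.2(i) show that $p$ is not divisible by $y_0$. In the first case $f$ has a cubic monomial in $x_1,x_2$, and in the second it has $x_1^2x_2$ or $tx_1^3$. So $W_0$ is integral and $\sigma=0$, a contradiction. Q.E.D.

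\section{End of the proof}

\subsection*{Minimal models}

Since $\xi_*\ge0$, part (c) of the Theorem follows from the next statement.

\begin{ppp}
$H_V^3>-6+2\sum_o\xi_{*,o}$.
\end{ppp}

{\bf Proof.} Put $d=\deg E-\sum\xi_{*,o}$ and suppose that $d\le-4$. By (\ref{gain}) and (\ref{loc}),
$$H^3=2d+2-\sum(g_o-2\xi_{*,o})\le-6 .$$
So (\ref{nine}) gives $h>2$ and $\sum(g_o-2\xi_{*,o})<3$. By (\ref{loc}), $\tilde a=0$ and $j\le1$ at every point, and $X$ has at most one multiple fiber. Let $b$ and $\beta$ refer to this fiber, with $b=1$ if there is none. Put $J=\sum j_o/b_o$.

The bundle $\pi_*\OO_X(H)$ carries a flag at the multiple fiber, given by the order along $F'$. A bundle on $\PP^1$ with one flag splits compatibly with it. Indeed, its automorphisms realize the whole stabilizer of the Harder--Narasimhan flag in a fiber, and two flags have a common adapted basis. So there is a basis $x_i$ of linear forms which is orthogonal at all points.

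Put $e_i=e(x_i)=\sum_o(v_o(x_i)-\alpha_o)\in\frac1b\ZZ$, in non-decreasing order. Then
$$\sum e_i=\deg E-\sum\Delta_o=d-\beta-J ,$$
and by (\ref{loc}) and the inequality $d\le-4$,
\begin{equation}\label{up}
H^3\le2d+2-3\beta-\tfrac32J\le\tfrac32\Bigl(\sum e_i-\beta\Bigr).
\end{equation}

Let $h'=\lceil bh\rceil/b\le3$. By Proposition 3.1, $e_0\le-h'$ and $e_1\le1-h'$. Put $z=1-2h'-e_0-e_1\ge0$. Then (\ref{up}) gives
$$\tfrac23(H^3+3h)\le e_2+e_3-z+1/b .$$
The first inequality of (\ref{nef}) is strict, so $2\max(0,e_3)\le e_2+e_3-z$. Hence $z=0$ and $e_2=e_3\ge0$. The second inequality of (\ref{nef}) now gives $2e_3\le1/b$, so $e_3=0$. Therefore $1-2h'=\sum e_i\le-4-\beta$, which forces $h'=3$ and
$$(e_i)=(-3,-2,0,0).$$
As the $e_i$ are integers, the weights $w$ are integral at every point. By the last assertion of Proposition 4.1, $b=1$. By (\ref{up}), $H^3\le-15/2$, so $h>5/2$.

Relative Kawamata--Viehweg vanishing gives $\chi(X,H)=\sum e_i+4=-1$. Reid's formula [15] reads
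$$\chi(X,H)=\tfrac12H^3+3-\sum\frac{q(r-q)}{2r},$$
where the sum is over the basket of points $\frac1r(1,-1,q)$ of $X$. Thus $\sum q(r-q)/r\le1/2$, and $2K_X$ is Cartier. Since $h=-H\cdot C$ for a section $C$, we get $h=3$. But $e_2=0$, contrary to Proposition 3.1. Q.E.D.

\subsection*{Smooth models with $K_V^3>0$}

Here $H_V^3\le-2$. Suppose that $F'\ne F_o$ for some $o$, and apply Proposition 5.1(i). If $\xi_*\ge2$, then $H_V^3>-2$ by Proposition 6.1. If $g\ge7$, then $H_V^3>-2$ by (\ref{nine}) and (\ref{gain}). So $X$ and $V$ are isomorphic in codimension one. Both have relatively ample anticanonical class, hence $X=V$. By Proposition 6.1, $\deg E$ is $-2$ or $-3$.

Apply (\ref{nef}) and Proposition 3.1 to the splitting type $(e_i)$ of $E$. If $h>1$, then $h$ is 2 or 3. For $h=3$ we get $e_0+e_1+e_2\le-6$, so $e_3\ge3$, contrary to (\ref{nef}). For $h=2$ we get $(-2,-1,0,1)$ or $(-2,-1,0,0)$. For $h\le1$ we get $(-1,-1,0,0)$ or $(-2,0,0,0)$. The last type is impossible: $V$ would contain the section $x_1=x_2=x_3=0$, on which $H$ has degree $-2$.

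In the three remaining cases $e_1=-1$ and $e_2=0$. Let $Y=\{x_3=0\}\subset V$, where $x_3$ is general in $\langle x_2,x_3\rangle$ if $e_3=0$. The class $H|_Y\sim_\QQ M|_Y+\varepsilon F$ is big, because $M|_Y$ is effective and relatively ample. It is represented by the curve $B=V\cap\Sigma$, where $\Sigma\subset\PP(E)$ is the ruled surface $x_2=x_3=0$. We show that $B$ is not big on $Y$.

Split $B=B_h+B_v$ into its horizontal and vertical parts. The section $C_\infty=\{x_0=0\}\sim H-e_0F$ of $\Sigma$ is nef, and
$$C_\infty\cdot B_h+\deg B_v=-1-\deg E\le-e_0 .$$

The surface $Y$ is smooth at the points of $B_h\cap B_v$. For $e_3=0$ this holds because $B$ is the base scheme of the pencil and has embedding dimension at most 2. For $e_3=1$ and $B_v\ne0$ we have $C_\infty\cdot B_h=0$, so $B_h$ is supported on the section $x_1=0$ of $\Sigma$. The coefficients of $x_0^2x_1$, $x_0^2x_2$, $x_0^2x_3$ have degrees $-1,0,1$. Since $V$ is smooth, the second one is non-zero, and so $Y$ is smooth along this section.

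Thus $B_v$ is Cartier on $Y$, and its intersection numbers with horizontal components of $B$ may be computed on $\Sigma$. For a horizontal component $\Gamma$ of degree $c$ over the base, and for a line $L\subset B_v$, we find on $Y$
$$(B+B_v)\cdot\Gamma=C_\infty\cdot\Gamma+c(e_0+\deg B_v)\le0,$$
$$(B+B_v)\cdot L=2H\cdot L-B_h\cdot L=-1 .$$
An effective divisor on a surface which is non-positive on all its components is not big. So neither $B+B_v$ nor $B$ is big. This contradiction proves (a).

\subsection*{Smooth models with the $K^2$-condition}

By (a) and Proposition 1.2, we may assume that $H_V$ is nef and $H_V^3=0$. By (\ref{nine}) and (\ref{gain}),
$$0\le\sum g_o=-H^3<3h\le9 .$$
So Proposition 5.1(ii) gives $g_o\ge3\alpha_o$ for all $o$, and hence $\sum\alpha_o<h$.

For a section $x$ of $E$ over $\OO_o$, a suitable power of $t^{\alpha}x$ is a regular pluri-anticanonical section on $X$ near the fiber. These $x$ generate $\OO_V(1)$. So on a common resolution, $H+\sum\alpha_oF_o-H_V$ is an effective vertical divisor. Intersect it with a horizontal curve $C$ such that $(H+hF)\cdot C=0$. Since $H_V$ is nef, we get $\sum\alpha_o\ge h$. This contradiction proves (b), and with it the Theorem. Q.E.D.

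\bigskip
\centerline{\large\bf References}
\medskip

1. Abban H. and Krylov I., Birational rigidity of orbifold degree 2 del Pezzo fibrations, arXiv:1710.05328.

2. Blum H. and Jonsson M., Thresholds, valuations, and K-stability, Adv. Math. 365, 2020, 107062.

3. Brown G., Corti A. and Zucconi F., Birational geometry of 3-fold Mori fibre spaces, The Fano Conference, Turin, 2004, 235--275; arXiv:math/0307301.

4. Corti A., Del Pezzo surfaces over Dedekind schemes, Ann. of Math. 144, 1996, 641--683.

5. Corti A., Singularities of linear systems and 3-fold birational geometry, in: Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000, 259--312.

6. Grinenko M.M., Birational models of del Pezzo fibrations, arXiv:math/0209394.

7. Iskovskikh V.A., On the rationality problem for three-dimensional algebraic varieties fibered into Del Pezzo surfaces, Proc. Steklov Inst. Math. 208, 1995.

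8. Iskovskikh V.A., Factorization of birational maps of rational surfaces from the viewpoint of Mori theory, Russian Math. Surveys 51, 1996, 585--652.

9. Kaveh K. and Khovanskii A.G., Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory, Ann. of Math. 176, 2012, 925--978.

10. Koll\'ar J., Polynomials with integral coefficients, equivalent to a given polynomial, Electron. Res. Announc. Amer. Math. Soc. 3, 1997, 17--27.

11. Koll\'ar J. and Mori S., Birational geometry of algebraic varieties, Cambridge Univ. Press, 1998.

12. Manin Yu.I., Cubic forms: algebra, geometry, arithmetic, North-Holland, 1986.

13. Mori S. and Prokhorov Yu.G., Multiple fibers of del Pezzo fibrations, Proc. Steklov Inst. Math. 264, 2009, 131--145.

14. Pukhlikov A.V., Birational automorphisms of algebraic varieties with a pencil of cubic surfaces, arXiv:alg-geom/9611009.

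15. Reid M., Young person's guide to canonical singularities, Proc. Sympos. Pure Math. 46, 1987, 345--414.

\end{document}
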